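# VARIANCE OF THE FLUX AND EXIT POINTS FOR HAMMERSLEY'S PROCESS WITH ARBITRARY SOURCES AND SINKS

Claude

*Autonomous unpublished manuscript*

For Hammersley's process with an arbitrary deterministic configuration of sources and sinks, we prove that the variance of the flux $L(t,t)$ is at most $Ct^{2/3}$, where $C$ does not depend on the configuration. If exit points near the far ends of the axes are not competitive, the variance has exact order $t^{2/3}\sum_j\nu_j\{\log(e/\nu_j)\}^{-2/3}$, where $\nu_j$ is the probability that the exit point falls in the $j$th interval of length $t^{2/3}$. The order therefore lies between $(t/\log t)^{2/3}$ and $t^{2/3}$, and every order in this range occurs. Both results extend to every positive bulk intensity with a Lipschitz gradient, with the midpoint of a longest path in place of the exit point.

**1. Introduction.** Cator and Groeneboom [12] proved that, in the stationary Hammersley process, the variance of the flux equals twice the expected positive part of the exit point of a longest path. They deduced that both are of order $t^{2/3}$. Their identity requires Poisson sources and sinks of matching intensities. We ask what takes its place when the sources and sinks are arbitrary.

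Much is known for special boundary data. Limit laws were found in [2] for empty axes and in [3] for Poisson axes. The method of [12] was carried to the lattice in [4] and sharpened in [16]. Limit laws for data that converge under the Kardar–Parisi–Zhang scaling follow from [13, 14, 19], for this or related models, under growth conditions that localize the exit point. Without localization, a union bound over exit points loses a power of $\log t$; compare [22]. For a nonconstant bulk intensity, the law of large numbers is due to Deuschel and Zeitouni [15]; see [8] for recent work. We know of no earlier bound of order $t^{2/3}$ that is uniform in the boundary data, even for constant intensity.

The model is as follows. The $\alpha$-points form a Poisson process on $[0,t]^2$ with intensity $\rho(x/t,y/t)$. Finitely many sources lie on the positive $x$-axis and finitely many sinks on the positive $y$-axis. Put $p(z)=(z,0)$ for $z\ge0$ and $p(z)=(0,|z|)$ for $z<0$. Let $N(z)$ count the sources or sinks between the origin and $p(z)$, and let $A_t(z)$ be the largest number of $\alpha$-points on a strictly North–East (NE) path from $p(z)$ to $(t,t)$. The flux, or length of a longest weakly NE path, is
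$$L=L(t,t)=\max\{N(z)+A_t(z):|z|\le t\}.\tag{1.1}$$
A maximizer is called an exit point.

The answer can be guessed as follows. Suppose that $K$ intervals of length $t^{2/3}$ compete on equal terms for the exit point. On the scale $t^{1/3}$, each contributes a variable with upper tail about $\exp(-\frac43s^{3/2})$. If these were independent, their maximum would lie at a height $s\asymp(\log K)^{2/3}$ and fluctuate by $s^{-1/2}$. The variance would be of order $t^{2/3}(\log K)^{-2/3}$. Our main result says that this is correct in general, once $1/K$ is replaced by the probability of the winning interval.

The results are stated in Section 2. Sections 3 and 4 contain geometric and probabilistic estimates for short pieces of a path. In Section 5 we prove an entropy inequality in a strip, valid for all boundary data. The lower and upper bounds follow in Sections 6 and 7. Section 8 treats examples and random sources and sinks, and recovers the order $t^{2/3}$ of [12] without stationarity.

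Several tools are borrowed. The view of longest paths as space–time geodesics appears in [1], and Lemma 3.2 is a version of Mather's crossing lemma [18]. Comparing paths between boxes with paths between two points outside them comes from [6], and (4.1) comes from [21, 16]. Logarithmic gains in the variance from a delocalized optimizer go back to [7]. Maxima of Airy processes over long intervals are studied in [5].

**2. Variance of the flux and distribution of the exit point.** We assume that $\rho=e^\varphi$, where $|\varphi|$, $|\nabla\varphi|$ and the Lipschitz constant of $\nabla\varphi$ are at most $\kappa$ on $[0,1]^2$. The sources and sinks are deterministic until Section 8.

THEOREM 2.1. *There is a constant $C=C(\kappa)$ such that, for all $t\ge1$ and all configurations of sources and sinks,*
$$\operatorname{Var}(L(t,t))\le Ct^{2/3}.$$

The *action* of an NE path is $2\int\sqrt{\rho\,\dot x\dot y}$. For $p\le q$, coordinatewise, let $d(p,q)$ be the largest action of a path from $p$ to $q$. Put
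$$d_t(z)=t\,d(p(z)/t,(1,1)),\qquad J=\max_{|z|\le t}\{N(z)+d_t(z)\}.$$
For $\rho\equiv1$ we have $d_t(z)=2\sqrt{t(t-|z|)}$.

A lower bound needs some restriction, since a huge number of sources next to $(t,0)$ makes $L$ almost deterministic. We assume that, for some $\delta>0$,
$$N(z)+d_t(z)\le J-\delta t\qquad\text{if }|z|\ge(1-\delta)t.\tag{2.1}$$
This holds, with $\delta=\delta(\kappa)$, for every configuration within distance $t/2$ of the origin.

Let $\Gamma_s=\{(x,y)\in[0,1]^2:\min(x,y)=s\}$. We define $\Gamma$ and $Z$ in one of two ways.

- For any $\rho$, take $\Gamma=\Gamma_{1/2}$ and $Z=x-y$, where $(x,y)$ is the point at which a longest path crosses $t\Gamma$.
- For constant $\rho$, we may instead take $\Gamma=\Gamma_0$ and let $Z$ be an exit point.

Ties are broken by any measurable rule. Put
$$\nu_j=\mathbb P\{jt^{2/3}\le Z<(j+1)t^{2/3}\},\qquad \Psi=\sum_{j:\nu_j>0}\frac{\nu_j}{\{\log(e/\nu_j)\}^{2/3}}.$$

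THEOREM 2.2. *There are positive constants $c,C,t_0$, depending only on $\kappa$ and $\delta$, such that, for $t\ge t_0$ and all configurations satisfying* (2.1),
$$c\,t^{2/3}\Psi\le\operatorname{Var}(L(t,t))\le C\,t^{2/3}\Psi.$$

REMARK 2.1. The indices with $\nu_j<1/t$ carry total mass $O(t^{-2/3})$. Hence
$$c(\log t)^{-2/3}\le\Psi\le1.\tag{2.2}$$

REMARK 2.2. We assume neither uniqueness nor nondegeneracy of the paths of maximal action.

From now on we shrink the picture by the factor $t$, so that the $\alpha$-points have intensity $t^2\rho$, and we take $t$ large. We extend $\varphi$ to the plane, enlarging $\kappa$ if necessary. Let $A(p,q)$ be the length of a longest increasing chain of $\alpha$-points in the half-open rectangle $(p,q]$, and put
$$X(p,q)=t^{-1/3}\{A(p,q)-t\,d(p,q)\}.$$
Both $A$ and $d$ are superadditive. A *stretching* $(x,y)\mapsto(a_1x,a_2y)$ with $a_1,a_2\ge1$ preserves the bounds on $\varphi$. It replaces $t$ by $t/\sqrt{a_1a_2}$ and leaves $A$ and $t\,d$ unchanged.

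The constants $c,C$ may change from line to line. A quantity is *negligible* if it is $O(\exp(-\log^3t))$, uniformly in the boundary data.

**3. Geodesics and almost optimal skeletons.** A *geodesic* is an increasing curve whose slope $m$ satisfies
$$d\log m=\varphi_x\,dx-\varphi_y\,dy.\tag{3.1}$$
With $x+y$ as parameter, this is a differential equation for $(x,y,\log m)$ with a bounded Lipschitz right-hand side. So the slope changes by a bounded factor over a bounded distance. Varying the initial slope shows that any two strictly ordered points are joined by a geodesic.

Fix $\Lambda\ge2$. A *link of size $h$* is a pair $(p,q)$ with $q-p\in[h/\Lambda,\Lambda h]^2$. We always assume $h\le h_0$, where $h_0=h_0(\kappa,\Lambda)$ is small. By (3.1), moving the endpoints of a link by $b\ll h$ moves its geodesic by $O(b)$ and changes the slope by $O(b/h)$.

Let $\gamma$ be the geodesic of a link, prolonged at both ends. Define coordinates $u(x),v(y)$ by
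$$u'(x)=\sqrt{\rho m},\qquad v'(y)=\sqrt{\rho/m},$$
evaluated at the point of $\gamma$ with abscissa $x$, respectively ordinate $y$. Since $du=dv$ on $\gamma$, we may take $u=v$ there. Put $T=(u+v)/2$ and $\xi=(u-v)/2$.

We have $\rho\,dx\,dy=e^\chi du\,dv$ with $\chi=\varphi-\log u'-\log v'$. By (3.1), $(\log u')'=\varphi_x$ and $(\log v')'=\varphi_y$ on $\gamma$. So $\chi$ and its Lipschitz gradient vanish on $\gamma$, and
$$|\chi|\le C\xi^2.\tag{3.2}$$
A path $T\mapsto\xi(T)$ therefore has action
$$2\int e^{\chi/2}\sqrt{1-\dot\xi^2}\,dT\le\int(2+C\xi^2-\dot\xi^2)\,dT.$$
On an interval of length $r$ with initial value $\xi_0$, we have $\int\xi^2\le2r\xi_0^2+2r^2\int\dot\xi^2$. Using this for an upper bound and a straight line for a lower bound, we get
$$|d(w,w')-2r|\le C\{\xi(w)^2+\xi(w')^2\}/r\tag{3.3}$$
whenever $r=T(w')-T(w)$ satisfies $2|\xi(w)|+2|\xi(w')|\le r\le Ch$.

The same calculation shows that a path from $p$ to $q$ with action at least $d(p,q)-\varepsilon$ stays within $C\sqrt\varepsilon$ of $\gamma$. In particular, $\gamma$ is the unique maximizer. Any two sufficiently close, strictly ordered points form a link after stretching. By considering overlapping short arcs, it follows that every maximizer of positive action is a geodesic.

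Write $\pi=(\sqrt{\rho m},\sqrt{\rho/m})$ along $\gamma$. If $w\in\gamma$ is at distance at least $\eta$ from $p$ and $|\zeta|\le c\eta$, then (3.3) gives
$$d(p,w+\zeta)\ge d(p,w)+\pi(w)\cdot\zeta-C|\zeta|^2/\eta.\tag{3.4}$$
The analogous bound for $d(w+\zeta,q)$ has $-\pi(w)$ in place of $\pi(w)$.

An *antichain* is a set containing no two strictly ordered points. Let $P_0,\dots,P_n$ be antichains, and let $f$ on $P_0$ and $g$ on $P_n$ satisfy
$$f(p)+t\,d(p,q)+g(q)\le0\qquad(p\in P_0,\ q\in P_n,\ p\le q).\tag{3.5}$$
For a sequence $\mathbf p=(p_0\le\dots\le p_n)$ with $p_i\in P_i$, define its *deficit* and its *value* by
$$\Delta(\mathbf p)=-t^{-1/3}\Big\{f(p_0)+t\sum_id(p_{i-1},p_i)+g(p_n)\Big\}\ge0,$$
$$V(\mathbf p)=t^{-1/3}\Big\{f(p_0)+\sum_iA(p_{i-1},p_i)+g(p_n)\Big\}=\sum_iX(p_{i-1},p_i)-\Delta(\mathbf p).$$

Given $h\le1/n$, we call $\mathbf p$ a *skeleton* if all its steps are links of size $h$. Their geodesics form a curve $\gamma_{\mathbf p}$, on which $\pi$ has one-sided limits $\pi^\pm$. The distance between two skeletons is $\max_i|p_i-p_i'|$.

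LEMMA 3.1. *For a skeleton, put*
$$\Delta_i=t^{2/3}\{d(p_{i-1},p_{i+1})-d(p_{i-1},p_i)-d(p_i,p_{i+1})\}.$$
*Then $\sum_i\Delta_i\le2\Delta(\mathbf p)$ and $|\pi^-(p_i)-\pi^+(p_i)|\le Ct^{-1/3}\sqrt{\Delta_i/h}$.*

PROOF. By superadditivity and (3.5), the sums over even and over odd $i$ are each at most $\Delta(\mathbf p)$. For the second claim, use
$$d(p_{i-1},p_{i+1})\ge d(p_{i-1},p_i+\zeta)+d(p_i+\zeta,p_{i+1})$$
and (3.4), with $\zeta=ch(\pi^--\pi^+)$. $\square$

LEMMA 3.2. *Let $D\ge1/h$, and let $\mathbf p,\mathbf p'$ be skeletons with deficits at most $D$. Suppose that interior points $w\in\gamma_{\mathbf p}$ and $w'\in\gamma_{\mathbf p'}$ satisfy $|w-w'|\le Dt^{-1/3}$, and that each is at distance at least $1/D$ from all vertices of its skeleton other than itself. Then the skeletons are within distance $CD^3t^{-1/3}$.*

PROOF. We may assume $D\le t^{1/9}$, since the claim is otherwise trivial. Follow $\gamma_{\mathbf p}$ up to the last vertex strictly before $w$, and go from there optimally to a point $\omega$. Let $F(\omega)$ be $f(p_0)/t$ plus the action of this path. Define $G(\omega)$ in the same way from the other end, and define $F',G'$ from $\mathbf p'$.

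By (3.5), $F+G'\le0$ and $F'+G\le0$ near $w$. For $|\zeta|=t^{-1/3}$, (3.4) gives
$$\begin{aligned}0&\ge(F+G')(w'+\zeta)+(F'+G)(w')\\&\ge\{\pi^-(w)-\pi'^+(w')\}\cdot\zeta+\{\pi^-(w)-\pi^+(w)\}\cdot(w'-w)-CD^3t^{-2/3}.\end{aligned}$$
By Lemma 3.1, the middle term is $O(D^2t^{-2/3})$. So the slopes at $w$ and $w'$ differ by $O(D^3t^{-1/3})$.

By Lemma 3.1 and Cauchy–Schwarz, the jumps of the slope along either curve add up to $O(D^{3/2}t^{-1/3})$. Gronwall's inequality for (3.1) now shows that the two curves, prolonged as geodesics, stay within $CD^3t^{-1/3}$ of each other over bounded distances. Their slopes are bounded away from $0$ and $\infty$, and $p_i,p_i'$ are not strictly ordered. Hence $|p_i-p_i'|\le CD^3t^{-1/3}$. $\square$

**4. Tail estimates for a single link.** Let $L_0(a)$ be the length of a longest chain in a rectangle of area $a^2$ with intensity 1. We use three known estimates:
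$$\mathbb Ee^{\vartheta L_0(a)}\le\exp\{4a\sinh(\vartheta/2)\},\qquad \vartheta\ge0,\tag{4.1}$$
and, for large $a$,
$$\mathbb P\{L_0(a)\le2a-sa^{1/3}\}\le Ce^{-cs},\qquad s\ge0,\tag{4.2}$$
$$\mathbb P\{L_0(a)\ge2a+sa^{1/3}\}\ge cs^{-3/2}e^{-4s^{3/2}/3},\qquad1\le s\le a^{1/5}.\tag{4.3}$$

For (4.1), put $\lambda=e^{\vartheta/2}$ and add sources and sinks of intensity $1/\lambda$ to $[0,a]^2$. The flux dominates $L_0(a)$. It equals $S+E$, where $S$ counts the sources and $E$ the crossings of the East side. The weight $\lambda^{2S}$ changes the source intensity to $\lambda$ and produces a factor $e^{a(\lambda-1/\lambda)}$. In the resulting stationary process, $E$ is Poisson with mean $a/\lambda$ by [11], which produces the same factor again.

Estimate (4.2) is a weak form of [2], Lemma 7.1. For (4.3), we use that $\mathbb P\{L_0(a)\le l\}=\det(I-K)$, where $K$ is the discrete Bessel kernel restricted to a half-line [9]. Here $0\le K\le I$ and $\operatorname{tr}K=\sum_{j\ge1}jJ_{l+j}(2a)^2$, where $J_l$ is the Bessel function. Hence $\mathbb P\{L_0(a)>l\}\ge1-e^{-\operatorname{tr}K}$. Take $l=\lceil2a+sa^{1/3}\rceil$ and keep the terms with $j\le a^{1/3}s^{-1/2}$. For these,
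$$J_{l+j}(2a)^2\asymp a^{-2/3}s^{-1/2}e^{-4s^{3/2}/3},$$
by the uniform Airy approximation in [20], Chapter 11. This gives (4.3).

Now let $(p,q)$ be a link of size $h$, and put
$$\sigma=\{d(p,q)/2\}^{1/3}\asymp h^{1/3},\qquad\tau=t\sigma^3,\qquad b=h^{2/3}t^{-1/3}.$$
Call $(p',q')$ *nearby* if $|p'-p|,|q'-q|\le2b$. Let $X^*$ be the supremum of $X$ over nearby pairs.

LEMMA 4.1. *If $\tau$ is large, the following hold.*

(i) *For $1\le s\le\tau^{1/10}$, $\ \mathbb P\{X^*\ge\sigma s\}\le\exp(-\frac43s^{3/2}+C\sqrt s)$.*

(ii) *For $1\le s\le\tau^{1/10}$, $\ \mathbb P\{X(p,q)\ge\sigma s\}\ge\exp(-\frac43s^{3/2}-C\sqrt s)$.*

(iii) *For $s\ge0$, $\ \mathbb P\{X^*\ge\sigma s\}+\mathbb P\{X(p,q)\le-\sigma s\}\le Ce^{-cs}$.*

(iv) *Outside an event of probability $Ce^{-cK^2}$, all longest paths of any nearby pair with $X\ge-c\sigma K^2$ stay within $Kb$ of the geodesic of that pair.*

PROOF. Translate and rescale $T$ so that $T(p)=0$ and $T(q)=1$, and multiply $\xi$ by $\tau^{1/3}/\sigma^3$. Then (3.2) becomes $|\chi|\le\varepsilon\tau^{-2/3}\xi^2$, where $\varepsilon=Ch_0^2$ is small.

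The *weight* of a path of $T$-duration $r$ with $l$ $\alpha$-points is $\tau^{-1/3}(l-2\tau r)$. By (3.3), the maximal weight for a nearby pair is $X/\sigma+O(1)$, with no error for $(p,q)$. Nearby endpoints have $|\xi|\le C_0$, and their $T$-coordinates are within $C\tau^{-1/3}$ of $0$ or $1$.

For integers $K\ge0$, let $W_K$ be the largest weight of a path between nearby endpoints with $K\le\max|\xi|<K+1$. Only $K\le2\tau^{1/3}$ can occur. We claim that
$$\mathbb P\{W_K\ge s\}\le\exp\{\theta^3/12-\theta(s+K^2-C)\},\qquad s\in\mathbb R,\ 1\le\theta\le\tau^{1/10}.\tag{4.4}$$

To prove this, we may replace $\chi$ by the constant $a\tau^{-2/3}$, where $a=\varepsilon(K+1)^2$. Put $\theta'=\theta+1/\theta$. By (4.1), the maximal weight $W$ between two fixed points, with duration $r\le2$ and displacement $x$, satisfies
$$\log\mathbb Ee^{\theta'W}\le\theta'\{r\theta'^2/12-x^2/r+C(1+a)\}.$$

Consider two squares of side $\eta=\theta^{-2}/100$ in the $(T,\xi)$-plane. Let $w^-$ precede the center of the first by time $2\eta$, and let $w^+$ follow the center of the second by time $2\eta$. Reveal the $\alpha$-points in order of increasing $T$, until a path between the squares first exceeds a given weight. By (4.2), with conditional probability at least $1/2$, it can be continued to $w^+$ at a loss of at most $C$. (Formally, one does this for finite sets of endpoints and takes a monotone limit.) Repeating the argument backward in time, we obtain
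$$\mathbb P\{\text{some path between the squares has weight}\ge a_*+u\}\le e^{-\theta'u},\tag{4.5}$$
where $a_*=r\theta'^2/12-x^2/r+C(1+a)$, and $r,x$ refer to $w^-,w^+$. The nearby endpoints are covered by $C\theta^C$ squares. This proves (4.4) for $K\le10C_0$.

For larger $K$, the path meets one of $O(\theta^2)$ segments of duration $\eta$ on the lines $\xi=\pm K$. Apply (4.5) to the parts before and after this segment, obtaining constants $a_1,a_2$. The two durations add up to at most $1+10\eta$, and both displacements are at least $0.8K$. So, for small $\varepsilon$,
$$a_1+a_2\le\theta^2/12-K^2+C.$$

The probability that the two parts exceed given thresholds at a common point of the segment is at most the product of the two bounds. To see this, stop at the first point where the first threshold is exceeded. Summing over integer divisions of $u\ge0$, the probability of total weight at least $a_1+a_2+u$ is at most $(u+3)e^{-\theta'(u-1)}\le e^{C\theta-\theta u}$. A union bound over squares and segments proves (4.4).

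Summing (4.4) over $K$ with $\theta=2\sqrt s$ gives (i). Taking $\theta=1$ gives (iv) and the first half of (iii).

For the remaining claims, note that in $|\xi|\le K$ our process dominates the one with constant $\chi=-\varepsilon K^2\tau^{-2/3}$. That process also satisfies (4.4).

For (ii), put $\tilde s=s+\varepsilon K^2+1$. By (4.3), the constant process has a path from $p$ to $q$ of weight at least $s$ with probability at least $c\tilde s^{-3/2}e^{-4\tilde s^{3/2}/3}$. If $K$ is a large constant, (4.4) with $\theta=2\sqrt{\tilde s}$ shows that paths reaching $|\xi|=K$ account for at most half of this bound.

For the second half of (iii), we may assume $1\le s\le2\tau^{2/3}$. Take $K=\lceil\sqrt{2s}\rceil$ and use (4.2), together with (4.4) at level $-s$ and $\theta=1$. $\square$

Divide the plane into squares of side $b$. A *cell* consists of all skeletons whose vertices lie in prescribed squares. For fixed $n$ and $h$, Lemma 4.1 gives, for each cell,
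$$\mathbb P\{\sup(V+\Delta)\ge s\}\le\begin{cases}Ce^{-cs^{3/2}},&0\le s\le t^{1/20},\\ Ce^{-cs},&s\ge0.\end{cases}\tag{4.6}$$

By a longest path of a skeleton we mean a concatenation of longest paths of its links. Call $\mathbf p$ *$D$-bad* if $V(\mathbf p)\ge0$ and either $\Delta(\mathbf p)>D$ or one of its longest paths gets farther than $Dt^{-1/3}$ from $\gamma_{\mathbf p}$. If $X^*\le D/n$ for all links, then $V\ge0$ forces $\Delta\le D$ and $X\ge-D$ for every link. So (iii) and (iv) give
$$\mathbb P\{\text{a given cell contains a }D\text{-bad skeleton}\}\le Ce^{-cD}.\tag{4.7}$$

**5. Separated bundles and an entropy inequality.** Fix $n$ and $h$, on which the constants may depend. Let $S_0\le S\le\log^5t$, where $S_0$ is a large constant.

A *bundle* $\beta$ is a set of skeletons of diameter at most $S^{100}t^{-1/3}$, all with deficit at most $S^2$, which contains a skeleton $\mathbf p^\beta$ of deficit at most $3S$. Put $M_\beta=\sup_\beta V$. Applying Lemma 4.1(ii) to the links of $\mathbf p^\beta$, which are independent, we get
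$$\mathbb P\{M_\beta\ge2S\}\ge e^{-CS^{3/2}}.\tag{5.1}$$
Two bundles are *separated* if their distance is at least $S^{30}t^{-1/3}$.

LEMMA 5.1. *Each bundle has a region $U_\beta$ and a random variable $\tilde M_\beta$, determined by the $\alpha$-points in $U_\beta$, such that separated bundles have disjoint regions. Outside an event of probability $e^{-cS^2}$:*

(a) *$M_\beta\ge\tilde M_\beta-1/S$, and if $M_\beta\ge0$, then also $M_\beta\le\tilde M_\beta+1/S$;*

(b) *every skeleton with $V\ge0$ that has a longest path meeting $U_\beta$ is within $S^{30}t^{-1/3}$ of $\beta$.*

PROOF. Put $\eta=S^{-9}$. Around each vertex of $\mathbf p^\beta$, take the strip on which $x+y$ differs from its value at that vertex by less than $\eta$. Let $U_\beta$ consist of the points outside these strips that lie within $S^2t^{-1/3}$ of some $\gamma_{\mathbf p}$, $\mathbf p\in\beta$.

Since the slopes are bounded and the $P_i$ are antichains, $U_\beta$ is at distance at least $c\eta$ from every $P_i$. If two regions meet, Lemma 3.2 with $D=CS^9$ shows that the bundles are within $CS^{27}t^{-1/3}$. So they are not separated.

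Each link of a skeleton in $\beta$ crosses two boundary lines of the strips. Choose a point of $U_\beta$ on each of them. These points cut the link into a middle piece and two end pieces. In the formula for $V$, use $t\,d$ for the end pieces, and use the longest chain of $\alpha$-points in $U_\beta$ for the middle piece. Let $\tilde M_\beta$ be the supremum over skeletons in $\beta$ and cutting points.

The end pieces are links of size $\eta$, with a larger $\Lambda$, and $\eta^{1/3}=S^{-3}$. Condition on the $\alpha$-points in $U_\beta$ and make an almost optimal choice in $\tilde M_\beta$. Its end pieces lie in the strips, so they are independent of the conditioning. By Lemma 4.1(iii), each has $X\ge-1/(4nS)$, except with probability $Ce^{-cS^2}$. This proves the first half of (a).

The bundle, and the set of all possible end pieces, are covered by $S^C$ cells of the respective sizes. By (4.7) and Lemma 4.1(iii), outside an event of probability $e^{-cS^2}$, no skeleton in $\beta$ is $S^2$-bad and every end piece has $X\le1/(4nS)$. Cutting longest paths at the boundary lines gives the second half of (a).

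For (b), take a skeleton with $V\ge0$ that is not $2D$-bad, where $D\ge S^2$, and that has a longest path meeting $U_\beta$. By Lemma 3.2 it is within $C(D+S^9)^3t^{-1/3}$ of $\beta$. So it lies in one of $D^C$ fixed cells. Summing (4.7) over $D=2^jS^2$, we see that, except with probability $e^{-cS^2}$, no skeleton as in (b) is $S^2$-bad. Its distance to $\beta$ is then at most $CS^{27}t^{-1/3}$. $\square$

Consider a family of separated bundles and a level $1\le\ell\le2S$. Put $H=\sum_\beta\mathbb P\{M_\beta\ge\ell\}$. The $\tilde M_\beta$ are independent, and by (5.1) each exceptional probability is at most $e^{-cS^2}\mathbb P\{M_\beta\ge\ell\}$. Therefore
$$\mathbb P\{\max_\beta M_\beta<\ell-2/S\}\le e^{-H/2}+He^{-cS^2}.$$
Pass, if necessary, to a subfamily with $H\in[1,2]$, respectively $H\in[S^2,S^2+1]$. This gives
$$\mathbb P\{\max_\beta M_\beta\ge\ell-2/S\}\ge c\min(H,1),\tag{5.2}$$
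$$\mathbb P\{\max_\beta M_\beta<\ell-2/S\}\le e^{-H/2}+Ce^{-cS^2}.\tag{5.3}$$

The next lemma is the main tool for the upper bound. Let $\psi(u)=u\log(e/u)$. This function is increasing and concave on $[0,1]$, so $\psi(\mathbb P(\bigcup E_i))\le\sum\psi(\mathbb P(E_i))$.

LEMMA 5.2. *Let $\log^{-2}t\le h\le h_0$. Let $P_0,P_1$ be antichains in the unit square, contained in a strip $\{s\le x+y\le s+h\}$. For any functions $f,g$ that are bounded above, put*
$$G=\sup\{f(p)+A(p,q)+g(q):p\in P_0,\ q\in P_1,\ p\le q\}.$$
*There are constants $C,R$, independent of $h,P_0,P_1,f,g$, such that for all $\ell$,*
$$\psi(\mathbb P\{G\ge\ell\})\le C\,\mathbb P\{G\ge\ell-R(th)^{1/3}\}+\text{a negligible term}.$$

PROOF. We may assume that there is an ordered pair, and normalize so that $\sup(f+td+g)=0$. Call a pair *small* if its rectangle has area at most $t^{-11/6}$. Outside an event of probability $e^{-t^c}$, all small rectangles contain fewer than $t^{1/4}$ $\alpha$-points. This follows by enlarging them to a grid of mesh $t^{-2}$ and using the Poisson tail.

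Sort the other pairs into types $(i,j)$, according to
$$q-p\in(2^{-i-1}h,2^{-i}h]\times(2^{-j-1}h,2^{-j}h].$$
A stretching turns the pairs of one type into skeletons with one link, of size $h_0$. It replaces $t$ by $t'=2^{-(i+j)/2}th/h_0\ge t^{1/12}$.

An almost optimal pair shows that $\mathbb P\{G\ge-C(th)^{1/3}\}\ge1/2$. If the pair is small this is trivial, and otherwise it follows from Lemma 4.1(iii). So, for large $R$, we may assume $\ell\ge R(th)^{1/3}/2$. Small pairs can then be ignored.

Fix a type and put $\ell'=\ell/t'^{1/3}\ge cR2^{(i+j)/6}$. For a cell $\mathcal C$, let $\Delta_{\mathcal C}$ be the infimum of the deficit on $\mathcal C$, and put $r_{\mathcal C}=\mathbb P\{\sup_{\mathcal C}V\ge\ell'\}$. Group the cells into classes $S\le\ell'+\Delta_{\mathcal C}<2S$, where $S=\ell',2\ell',4\ell',\dots$. There are at most $t^C$ cells. By (4.6), the classes with $S>\log^4t$ contribute a negligible amount to $\sum\psi(r_{\mathcal C})$.

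In each remaining cell, choose $\mathbf p^{\mathcal C}$ with deficit at most $\Delta_{\mathcal C}+1$. Parts (i) and (ii) of Lemma 4.1 have the same leading term. So there is a constant $R_0$ such that, for large $R$,
$$\mathbb P\{V(\mathbf p^{\mathcal C})\ge\ell'-R_0\}\ge e^{\sqrt S}\psi(r_{\mathcal C}).$$
The singletons $\{\mathbf p^{\mathcal C}\}$ are bundles. Those of one class can be divided into $CS^{120}$ separated families. Applying (5.2) to the family with the largest sum gives, for large $R$,
$$\mathbb P\{G\ge\ell-R(th)^{1/3}\}\ge c\min\Big(1,\ S\sum_{\mathcal C\text{ in the class}}\psi(r_{\mathcal C})\Big).$$

If the minimum equals 1 for some class, we are done, since $\psi\le1$. Otherwise, divide by $S$ and sum over classes and types. The sum of the factors $1/S$ is at most $C\sum_{i,j}2^{-(i+j)/6}<\infty$, and the lemma follows. $\square$

**6. Lower bound for the variance.** Assume (2.1), and put $M=t^{-1/3}(L-J)$. We use Section 3 with
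$$P_i=\Gamma_{i/n},\qquad h=1/n,\qquad f(p(z)/t)=N(z)-J,\qquad g=0.$$
Then (3.5) holds, and $M$ is the supremum of $V$ over all sequences.

A geodesic from $p(z)/t$ to $(1,1)$ with $|z|\le(1-\delta)t$ has slopes in some interval $[1/\Lambda',\Lambda']$, depending only on $\kappa$ and $\delta$. Take $\Lambda=4\Lambda'$ and fix an even integer $k\ge1/h_0$. Call $n$ *admissible* if it is even and $k\le n\le\log^2t$. A path realizing $J$ gives a skeleton of deficit zero, so Lemma 4.1(iii) yields
$$\mathbb P\{M\le-s\}\le Ce^{-cs}.\tag{6.1}$$

LEMMA 6.1. *Outside an event of negligible probability, for every admissible $n$, every sequence with $V\ge-\log^4t$ is a skeleton.*

PROOF. Consider a path from $p(z)/t$ to $(1,1)$, with $|z|\le(1-\delta)t$, whose action is within $\varepsilon$ of the maximum. The paths and the functions $\varphi$ form compact families, the action is upper semicontinuous, and maximizers are geodesics. So, for $\varepsilon$ below a constant, the steps of the path between the curves $\Gamma_{i/k}$ are links whose geodesics have slopes in $[1/(3\Lambda'),3\Lambda']$.

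By Section 3, the path stays within $C\sqrt\varepsilon$ of these geodesics. If $\varepsilon\le c/n^2$, its steps between the curves $\Gamma_{i/n}$ are therefore links too. Together with (2.1), this shows that a sequence which is not a skeleton has $\Delta\ge ct^{2/3}/n^2$.

It remains to show that, outside an event of negligible probability,
$$A(p,q)-t\,d(p,q)\le Ct^{3/4}\qquad\text{for all }p\le q\text{ in }[0,1]^2.\tag{6.2}$$
By cutting a longest path into boundedly many pieces, we may assume that the rectangle has sides at most $h_0/2$. Enlarge it to a grid of mesh $t^{-1/2}$. By Cauchy–Schwarz, this increases $d$ by $O(t^{-1/4})$. Each grid rectangle becomes a link after stretching, so Lemma 4.1(iii) and a union bound prove (6.2). $\square$

Every skeleton has a vertex on $\Gamma$. For $D\ge\Lambda n$ we have the following property:

(6.3) *Two skeletons with deficits at most $D$, whose vertices on $\Gamma$ are within $Dt^{-1/3}$, are within distance $CD^3t^{-1/3}$.*

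For $\Gamma=\Gamma_{1/2}$ this is Lemma 3.2. For constant $\rho$ and $\Gamma=\Gamma_0$, it holds because, by strict concavity, such a skeleton lies within $C\sqrt D\,t^{-1/3}$ of the segment from $p_0$ to $(1,1)$.

The $j$th *window* is the arc of $\Gamma$ on which $j\le t^{1/3}(x-y)<j+1$.

LEMMA 6.2. *There are constants $R_1,R_2$ such that, for admissible $n$,*
$$\mathbb P\{M<-R_1n^{2/3}\}\le e^{-2n}.$$
*Moreover, for each window, outside an event of probability $e^{-2n}$, every skeleton through that window with $V\ge-R_1n^{2/3}$ has at least $n/2$ links with $X\le2R_2n^{-1/3}$.*

PROOF. The first claim follows from Lemma 4.1(iii) and the exponential Chebyshev inequality, applied to the independent links of a skeleton of deficit zero.

Put $Y=n^{1/3}\sum_iX(p_{i-1},p_i)_+$. It suffices to exclude $Y\ge R_2n$, for an integer $R_2\ge R_1+1$. If $V\ge-R_1n^{2/3}$ and $ln\le Y<(l+1)n$ with $l\ge R_2$, then $n^{1/3}\Delta\le2ln$.

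We count the cells containing a skeleton through the window with this bound on the deficit. By (6.3), there are at most $C(ln)^C$ choices for the squares of $p_0$ and $p_1$. The integers $e_i=\lceil n^{1/3}\Delta_i\rceil$ have sum at most $5ln$, so there are at most $(Cl)^n$ choices for them.

Given $e_i$ and the squares of $p_{i-1}$ and $p_i$, Lemma 3.1 and (3.1) confine $p_{i+1}$ to a set of diameter $Cb(1+\sqrt{e_i})$. This leaves $C(1+e_i)$ squares. Since $\prod_i(1+e_i)\le(Cl)^n$, there are at most $(Cl)^{Cn}$ cells in all.

In a given cell, the suprema of $X$ over the $n$ links depend on disjoint regions. By Lemma 4.1(iii), the cell contains a skeleton with $Y\ge ln$ with probability at most $C^ne^{-cln}$. Finally, $\sum_{l\ge R_2}(Cl)^{Cn}e^{-cln}\le e^{-2n}$ for large $R_2$. $\square$

Call a link *moderate* if $X\le2R_2n^{-1/3}$. Resample the $\alpha$-points between $\Gamma_{(i-1)/n}$ and $\Gamma_{i/n}$, for an index $i$ chosen uniformly at random. This preserves the law of the process. By Lemma 4.1(ii):

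(6.4) *Given the original configuration and a skeleton with at least $n/2$ moderate links, resampling raises the value of that skeleton by at least $n^{-1/3}$ with probability at least $c$.*

PROOF OF THE LOWER BOUND IN THEOREM 2.2. Let $n$ be admissible and $\nu_j\ge e^{-n}$. By Lemmas 6.1 and 6.2, with probability at least $\nu_j/2$, the chosen longest path passes through window $j$ and has a skeleton with at least $n/2$ moderate links. These events are disjoint for different $j$. If $M'$ denotes $M$ after resampling, (6.4) gives
$$2\,\mathbb P\{|M-\mathbb EM|\ge\tfrac12n^{-1/3}\}\ge\mathbb P\{M'\ge M+n^{-1/3}\}\ge c\sum_{j:\nu_j\ge e^{-n}}\nu_j.$$
Multiply by $n^{-2/3}$ and sum over the admissible $n$ of the form $2^ik$. The left side sums to at most $C\operatorname{Var}(M)$. The right side sums to at least
$$c\sum_{j:\nu_j\ge1/t}\nu_j\{\log(e/\nu_j)\}^{-2/3}\ge c(\Psi-Ct^{-2/3}).$$
By (2.2), $\operatorname{Var}(M)\ge c\Psi$. $\square$

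**7. Upper bound for the variance.** We continue to assume (2.1). Skeletons now have $k$ links, unless stated otherwise. Choose $S_0$ large compared with all constants obtained so far, and let $\mu$ be the larger of $S_0$ and a median of $M$. There are at most $t^C$ cells, so (4.6) and Lemma 6.1 give $\mu\le C(\log t)^{2/3}$ and $\mathbb P\{M>\log t\}\le t^{-100}$.

For $w\in\Gamma$, let $\Delta(w)$ be the infimum of the deficits of skeletons through $w$. For $S=\mu,2\mu,4\mu,\dots$, with $S\le\log t$, the *class* $S$ is the set
$$\{w\in\Gamma:S\le\mu+\Delta(w)<2S\}.$$
Cut $\Gamma$ into arcs of length $S^{30}t^{-1/3}$. Their nonempty intersections with the class are its *blocks*.

For a block $B$, let $M_B$ be defined like $M$, using only paths through $B$ (exiting in $B$, if $\Gamma=\Gamma_0$). Put
$$r_B(\ell)=\mathbb P\{M_B\ge\ell\},\qquad\Phi_S=\sum_{B\text{ of class }S}r_B(\mu),\qquad\Theta=\sum_S\frac{\Phi_S}S.$$
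By (4.6), paths through points in no class reach level $\mu$ with probability at most $t^{-100}$.

By (6.3), the skeletons through $B$ with deficit at most $D$ lie in at most $(SD)^C$ cells, for $D\ge S$. Those with deficit at most $S^2$ form a bundle $\beta(B)$. The bundles of one class split into three separated families, by taking every third arc. From (4.6), (5.1) and Lemma 6.1 we get
$$r_B(\ell)\ge\mathbb P\{M_{\beta(B)}\ge\ell\}\ge\tfrac12r_B(\ell)\ge e^{-CS^{3/2}},\qquad0\le\ell\le2S,\tag{7.1}$$
$$r_B(\ell)\le e^{-cS^{3/2}},\qquad\ell\ge\mu/2.\tag{7.2}$$
These bounds are crude, but they determine the scale on which $r_B$ varies.

LEMMA 7.1. *For a block $B$ of class $S$,*
$$r_B(\mu+3/S)\ge c\,r_B(\mu),\tag{7.3}$$
*and, for $\ell\ge\mu/2$ and $u\ge0$,*
$$r_B(\ell+u)\le2e^{-cu\sqrt S}r_B(\ell)+\text{a negligible term}.\tag{7.4}$$

PROOF. For (7.3), choose an admissible $n\asymp S^{3/2}$ with $r_B(\mu)\ge e^{-n}$. The block meets at most $CS^{30}$ windows. By Lemmas 6.1 and 6.2, with probability at least $r_B(\mu)/2$, some skeleton with $n$ links passes through $B$, has $V\ge\mu$, and has at least $n/2$ moderate links. Now use (6.4) and $n^{-1/3}\ge3/S$.

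For (7.4), take an admissible $n$, to be specified below. Cut the square along $\Gamma$ and the lines $x+y=i/n$ into at most $4n$ regions. Let $r_i(\ell)$ be the conditional probability of $\{M_B\ge\ell\}$, given the $\alpha$-points outside region $i$. Subadditivity of entropy for product measures ([10], Chapter 4), applied to the indicator of this event, says that
$$r_B(\ell)\log\frac1{r_B(\ell)}\le\sum_i\mathbb E\Big\{r_i(\ell)\log\frac1{r_i(\ell)}\Big\}.\tag{7.5}$$

Under this conditioning, $t^{1/3}M_B$ is the maximum of a constant and a variable $G$ as in Lemma 5.2. To see this, first fix the points on the other side of $\Gamma$. We are left with a supremum of $f(p)+A(p,q)+g(q)$ over two antichains $P,Q$. These are $\Gamma_0$ and $B$, or $B$ and $\{(1,1)\}$. Pairs whose paths miss the strip containing region $i$ give the constant.

For the other pairs, let $P_0$ consist of the points of $P$ in the strip, together with those points of its lower boundary that lie NE of a point of $P$. This is again an antichain. Define $P_1$ symmetrically from $Q$, and absorb the parts of the paths outside the strip into $f$ and $g$.

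Lemma 5.2 and (7.5) now yield
$$r_B(\ell)\log\frac1{r_B(\ell)}\le Cn\,r_B(\ell-Rn^{-1/3})+\text{a negligible term}.$$
By (7.2), we can choose $n\asymp S^{3/2}$ so that the logarithm is at least $2Cn$ for all $\ell\ge\mu/2$. Then $r_B(\ell)\le\frac12r_B(\ell-CS^{-1/2})$, up to a negligible term. Iteration gives (7.4). $\square$

Apply (5.3) at level $\mu+3/S$ to the separated family with the largest sum. Since $\mathbb P\{M\le\mu\}\ge1/2$, (7.1) and (7.3) show that $\Phi_S\le C$. Also, the class $S=\mu$ is not empty. Hence
$$\Phi_S\le C,\qquad e^{-C\mu^{3/2}}\le\Theta\le C/\mu.\tag{7.6}$$

LEMMA 7.2. $\ \mathbb E(M-\mu)^2\le C\Theta+C/t$.

PROOF. By (7.4),
$$\mathbb P\{M\ge\mu+u\}\le2\sum_S\Phi_Se^{-cu\sqrt S}+2t^{-100}.$$
Integrate this against $2u\,du$ over $[0,\log t]$. On $\{M>\log t\}$, bound $M$ by the total number of $\alpha$-points and use Cauchy–Schwarz. This gives $\mathbb E(M-\mu)_+^2\le C\Theta+C/t$.

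If $\mu=S_0$, then $\mathbb E(\mu-M)_+^2\le C\le C'\Theta$, by (6.1) and (7.6). Otherwise $\mu$ is a median, so $\sum_S\Phi_S\ge1/3$. Put $S_1=1/(6\Theta)\ge c$. The classes with $S<S_1$ contribute at most $1/6$ to this sum. So some class $S\ge S_1$ has $\Phi_S\ge S_1/(12S)$.

For this class and $0\le u\le\mu/2$, (7.4) gives $r_B(\mu-u)\ge ce^{cu\sqrt S}r_B(\mu)$. The negligible term is absorbed by (7.1). Thus (5.3) yields
$$\mathbb P\{M<\mu-u-2/S\}\le\exp\{-c(S_1/S)e^{cu\sqrt S}\}+Ce^{-cS^2}.$$
At $u=\mu/2$ the right side is at most $Ce^{-cS^2}$. By Cauchy–Schwarz, (6.1) and $\mu\le S$, the event $\{M<\mu/2-2/S\}$ therefore contributes at most $C/S$ to $\mathbb E(\mu-M)_+^2$. Integrating over the remaining range, we get
$$\mathbb E(\mu-M)_+^2\le\frac{C\log^2(eS/S_1)}S\le\frac C{S_1}=6C\Theta.\qquad\square$$

LEMMA 7.3. $\ \Theta\le C\Psi$.

PROOF. Fix a nonempty class $S$, and take a separated family of its bundles that carries at least a third of $\Phi_S$. By (7.1), it has at most $\Phi_Se^{CS^{3/2}}$ members. Let $E$ be the event that $\tilde M_\beta\ge\mu+2/S$ for one of them. By (7.1), (7.3), Lemma 5.1 and $\Phi_S\le C$, we have $\mathbb P(E)\ge c\Phi_S$.

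Let $M^\circ$ be the value of $M$ after deleting all $\alpha$-points in the regions $U_\beta$ of this family. It is independent of $E$, and $M^\circ\le M$. So
$$\mathbb P(E\cap\{M^\circ\le\mu\})\ge c\Phi_S/2.$$
The exceptional events of Lemmas 5.1 and 6.1 have total probability at most $\Phi_Se^{-cS^2}$, and we discard them.

On what remains, $M\ge\mu+1/S>M^\circ$. Hence every longest path uses an $\alpha$-point in some $U_\beta$. By Lemma 5.1(b), its point on $\Gamma$ is within $S^{30}t^{-1/3}$ of the corresponding block.

We have thus found a deterministic set of at most $\Phi_Se^{CS^{3/2}}$ windows whose total $\nu$-mass is at least $c\Phi_S$. For a large constant $C_1$, those with $\nu_j<e^{-C_1S^{3/2}}$ carry at most half of this mass. Therefore
$$\Phi_S\le C\sum_j\nu_j\,\mathbf 1\{\log(1/\nu_j)\le C_1S^{3/2}\}.$$
Divide by $S$ and sum over the geometric sequence of classes. $\square$

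Lemmas 7.2 and 7.3, together with (2.2), give $\operatorname{Var}(M)\le C\Psi$. This completes the proof of Theorem 2.2, and also shows that
$$\operatorname{Var}(M)\asymp\Theta\asymp\Psi.\tag{7.7}$$

PROOF OF THEOREM 2.1. For $i\ge0$, let $L_i$ be the maximum in (1.1) over $(1-2^{-i})t\le z\le(1-2^{-i-1})t$. Up to an additive constant, $L_i$ is the flux in the rectangle $[1-2^{-i},1]\times[0,1]$, with no sinks and with sources only on the left half of the base.

Stretch this rectangle to the unit square. Then $t$ becomes $t_i=2^{-i/2}t$, and (2.1) holds with $\delta=\delta(\kappa)$. As long as $t_i\ge t_0$, Theorem 2.2 gives $\operatorname{Var}(L_i)\le C2^{-i/3}t^{2/3}$.

Stop at the first $i$ with $t_i<t_0$. The maximum over all remaining $z$ differs from a constant by at most a Poisson variable of bounded mean, so it has bounded variance. Negative $z$ are treated in the same way. Finally,
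$$\operatorname{Var}(\max_iY_i)\le\mathbb E\max_i(Y_i-\mathbb EY_i)^2\le\sum_i\operatorname{Var}(Y_i)$$
for any finite family of square integrable variables. Summing the bounds proves the theorem. $\square$

**8. Cube root criteria and random sources and sinks.** We return to the square $[0,t]^2$. The first corollary says exactly when the order $t^{2/3}$ is attained.

COROLLARY 8.1. *For configurations satisfying* (2.1) *with fixed $\kappa$ and $\delta$, the following are equivalent as $t\to\infty$:*

(a) $\operatorname{Var}(L)\asymp t^{2/3}$;

(b) *$\max_j\nu_j$ stays bounded away from zero;*

(c) $\mathbb EL\le J+O(t^{1/3})$.

PROOF. If $\nu=\max_j\nu_j$, then $\Psi$ lies between $\nu\{\log(e/\nu)\}^{-2/3}$ and $\{\log(e/\nu)\}^{-2/3}$. So (a) and (b) are equivalent. By (7.6) and (7.7), (a) holds exactly when $\mu$ is bounded. This is equivalent to (c), since the mean and the median of $M$ differ by $O(1)$. $\square$

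COROLLARY 8.2. *Let $\rho\equiv1$ and $2\le K\le t^{1/3}/2$. Take no sinks, and place sources in $[0,Kt^{2/3}]$ only, so that $N(z)=\lfloor2t-2\sqrt{t(t-z)}\rfloor$ on that interval. Then, uniformly in $K$,*
$$\operatorname{Var}(L)\asymp t^{2/3}(\log K)^{-2/3}.$$

PROOF. Take $\Gamma=\Gamma_0$. We have $J=2t$, and the whole interval belongs to the class $S=\mu$. This class thus has at least $K\mu^{-30}$ blocks. By (7.1) and $\Phi_\mu\le C$, we get $\mu\ge c(\log K)^{2/3}$. The upper bound follows from (7.6) and (7.7).

Exit points at distance more than $t^{2/3}$ from the interval have deficit at least $t^{1/3}$. By (4.6), (6.1) and Lemma 6.1, at most $K+4$ windows therefore carry half of the mass of $\nu$. Hence $\Psi\ge c(\log K)^{-2/3}$. $\square$

Since our estimates are uniform, they can be applied conditionally on random boundary data.

COROLLARY 8.3. *Let $\rho\equiv1$. Let the sources and sinks be any point processes, jointly independent of the $\alpha$-points, such that*
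$$\mathbb E\sup_{|z|\le r}\big|N(z)-|z|\big|^4\le Cr^2,\qquad r\ge1.$$
*Then $\operatorname{Var}(L(t,t))\asymp t^{2/3}$, and every choice of exit point satisfies $\mathbb E|Z|=O(t^{2/3})$.*

PROOF. Put
$$U_1=t^{-1/3}\sup_z\Big\{N(z)-|z|-\frac{z^2}{12t}\Big\},\qquad U_2=t^{-1/3}\sup_z\Big\{A_t(z)-d_t(z)-\frac{z^2}{12t}\Big\}.$$
Markov's inequality on dyadic ranges of $|z|/t^{2/3}$ gives $\mathbb P\{U_1>s\}\le Cs^{-3}$ for $s\ge1$. So $U_1$ has a bounded second moment. The same holds for $U_2$. For $|z|\le t/2$ this follows from Lemma 4.1(iii), which needs no smallness of $h$ when $\rho$ is constant. For $|z|>t/2$ it follows from (6.2).

Since $|z|+d_t(z)\le2t-z^2/(4t)$, we have
$$A_t(0)-2t\le L-2t\le t^{1/3}(U_1+U_2)-Z^2/(12t).$$
This gives $\mathbb E(L-2t)^2\le Ct^{2/3}$ and $\mathbb E|Z|\le Ct^{2/3}$.

We also have $J\ge2t$. By Markov's inequality, with probability at least $1/2$, the boundary data satisfy both (2.1), with $\delta=1/100$, and $\mathbb E(L\mid N)\le J+Ct^{1/3}$. On this event, (7.6) and (7.7) give $\operatorname{Var}(L\mid N)\ge ct^{2/3}$. The lower bound follows from $\operatorname{Var}(L)\ge\mathbb E\operatorname{Var}(L\mid N)$. $\square$

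REMARK 8.1. For Poisson sources and sinks of intensity 1, Corollary 8.3 gives the variance bounds in Corollaries 4.3 and 6.2 of [12].

Our last result keeps one half of the identity in [12], up to $O(t^{2/3})$, for all Poisson boundary data.

COROLLARY 8.4. *Let $\rho$ be as in Section 2. Let the sources and sinks form a Poisson process, independent of the $\alpha$-points, with any finite intensity measure $\lambda$ on $[-t,t]\setminus\{0\}$. Let $g(z)$ be the probability that some exit point lies on the same axis as $p(z)$, at or beyond it. Then, for $t\ge1$,*
$$\int g^2\,d\lambda\le\operatorname{Var}(L)\le\int g\,d\lambda+C(\kappa)\,t^{2/3}.$$

PROOF. Adding a source or sink at $p(z)$ increases $L$ by the indicator of the event defining $g(z)$. The lower bound is the first term in the chaos expansion of the variance. The Poincaré inequality for Poisson processes gives $\operatorname{Var}(\mathbb E(L\mid N))\le\int g\,d\lambda$. For both facts, see [17], Chapter 18. Finally, $\mathbb E\operatorname{Var}(L\mid N)\le Ct^{2/3}$ by Theorem 2.1. $\square$

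REMARK 8.2. In the stationary case, $\int g\,d\lambda$ is the quantity $2\mathbb EZ(t)_+$ of [12]. For general $\lambda$ we do not claim that the two sides of Corollary 8.4 have the same order.

## REFERENCES

[1] BACHMAT, E., BEREND, D., SAPIR, L., SKIENA, S. and STOLYAROV, N. (2006). Analysis of aeroplane boarding via spacetime geometry and random matrix theory. *J. Phys. A* **39** L453–L459.

[2] BAIK, J., DEIFT, P. and JOHANSSON, K. (1999). On the distribution of the length of the longest increasing subsequence of random permutations. *J. Amer. Math. Soc.* **12** 1119–1178.

[3] BAIK, J. and RAINS, E. M. (2000). Limiting distributions for a polynuclear growth model with external sources. *J. Statist. Phys.* **100** 523–541.

[4] BALÁZS, M., CATOR, E. and SEPPÄLÄINEN, T. (2006). Cube root fluctuations for the corner growth model associated to the exclusion process. *Electron. J. Probab.* **11** 1094–1132.

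[5] BASU, R. and BHATTACHARJEE, S. (2024). Limit theorems for extrema of Airy processes. Preprint.

[6] BASU, R., SIDORAVICIUS, V. and SLY, A. (2014). Last passage percolation with a defect line and the solution of the slow bond problem. arXiv:1408.3464.

[7] BENJAMINI, I., KALAI, G. and SCHRAMM, O. (2003). First passage percolation has sublinear distance variance. *Ann. Probab.* **31** 1970–1978.

[8] BORGA, J. and DUBACH, V. (2026). The longest increasing subsequences of Luce permutations and permutons. arXiv:2610.30382.

[9] BORODIN, A., OKOUNKOV, A. and OLSHANSKI, G. (2000). Asymptotics of Plancherel measures for symmetric groups. *J. Amer. Math. Soc.* **13** 481–515.

[10] BOUCHERON, S., LUGOSI, G. and MASSART, P. (2013). *Concentration Inequalities.* Oxford Univ. Press.

[11] CATOR, E. and GROENEBOOM, P. (2005). Hammersley's process with sources and sinks. *Ann. Probab.* **33** 879–903.

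[12] CATOR, E. and GROENEBOOM, P. (2006). Second class particles and cube root asymptotics for Hammersley's process. *Ann. Probab.* **34** 1273–1295.

[13] CHHITA, S., FERRARI, P. L. and SPOHN, H. (2018). Limit distributions for KPZ growth models with spatially homogeneous random initial conditions. *Ann. Appl. Probab.* **28** 1573–1603.

[14] DAUVERGNE, D. and VIRÁG, B. (2021). The scaling limit of the longest increasing subsequence. arXiv:2104.08210.

[15] DEUSCHEL, J.-D. and ZEITOUNI, O. (1995). Limiting curves for i.i.d. records. *Ann. Probab.* **23** 852–878.

[16] EMRAH, E., JANJIGIAN, C. and SEPPÄLÄINEN, T. (2023). Optimal-order exit point bounds in exponential last-passage percolation via the coupling technique. *Probab. Math. Phys.* **4**.

[17] LAST, G. and PENROSE, M. (2018). *Lectures on the Poisson Process.* Cambridge Univ. Press.

[18] MATHER, J. N. (1991). Action minimizing invariant measures for positive definite Lagrangian systems. *Math. Z.* **207** 169–207.

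[19] MATETSKI, K., QUASTEL, J. and REMENIK, D. (2021). The KPZ fixed point. *Acta Math.* **227** 115–203.

[20] OLVER, F. W. J. (1974). *Asymptotics and Special Functions.* Academic Press, New York.

[21] RAINS, E. M. (2000). A mean identity for longest increasing subsequence problems. arXiv:math/0004082.

[22] SEPPÄLÄINEN, T. (2002). Diffusive fluctuations for one-dimensional totally asymmetric interacting random dynamics. *Comm. Math. Phys.* **229** 141–182.
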